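\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\Tkt}{\textsc{Ticket}}
\newcommand{\Prc}{\textsc{Priced}}
\newcommand{\Los}{\textsc{Loser}}
\newcommand{\Rev}{\textsc{Rev}}

\begin{document}
\title{Simple versus Optimal Mechanisms for Risk-loving Agents\\ with Arbitrary Convex Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Myerson's optimal auction is simple, but it is designed for risk-neutral buyers. For risk-loving buyers with exponential utility and capped payments, Nikolova, Pountourakis and Yang found a simple counterpart in which only losers pay. They also showed that their characterization does not extend to all convex utilities.

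We determine how much revenue loser-pay mechanisms can lose, for every convex utility and every number of buyers. Up to absolute constants, the worst-case loss equals a geometric parameter of the utility. It is bounded for all log-concave utilities, but it can be arbitrarily large when the Arrow--Pratt coefficient of risk-loving increases. We give a second simple mechanism, in which the winner also pays a posted price, that is a constant approximation whenever this coefficient is monotone. For general convex utilities neither format suffices, and no menu of bounded size does. With $K$ values and a fixed number $M$ of allowed payments, the worst-case loss of loser-pay mechanisms is $\Theta(K^{1-2/M})$. If risk attitudes are private, it is constant for two payments and $\Theta(K)$ for three or more.
\end{abstract}

\section{Introduction}

Myerson~\cite{myerson} showed that a seller facing one risk-neutral buyer should post a price, and that a closely related auction is optimal for many buyers. Both conclusions use the linearity of utility in money. A buyer with convex utility prefers a gamble to its expectation, and the seller can charge for this preference. If payments are unrestricted, her revenue is unbounded~\cite{hinnosaar}. The design problem becomes meaningful once payments are capped, for instance by a budget or by regulation.

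Nikolova, Pountourakis and Yang~\cite{npy} solved the capped problem for the exponential utility. One buyer should be offered a single randomized price. Several symmetric buyers should, under a condition on the parameters, face a \emph{loser-pay} auction, in which the winner pays nothing and a loser pays the cap with some probability. The paper closes by considering other convex utilities, and gives a quadratic example in which a second menu option raises the revenue by about two percent. This leaves open whether the simple mechanisms are nearly optimal in general, and what should replace them if they are not.

The answer depends on a difference between charging a loser and charging a winner. A loser who pays $p$ has utility $u(-p)$ whatever her value is, so her payment acts as ordinary money. A winner with value $v$ who pays $p$ has utility $u(v-p)$, which is a fraction $u(v-p)/u(v)$ of what a free item would give her. The payment therefore turns the item into a damaged version of itself, and the extent of the damage depends on $v$. A seller with one item in effect has a product line, with one version for each allowed payment. We show that screening with this product line is, up to constants, the only source of revenue that loser-pay mechanisms miss, and we determine how large it can be.

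\subsection{Our Results and Techniques}

We define a parameter $G\ge1$ of a utility function and a payment set. For every convex utility and every number of buyers, the worst-case ratio between the optimal revenue and the best loser-pay revenue lies between $G/16$ and $170G$. The upper bound allows buyers with different utilities and different value distributions, and it needs no regularity condition. It is attained by offering each buyer in turn one lottery ticket.

Three further results describe what happens for specific utilities. First, $G=1$ if $u$ is log-concave on gains, which covers the exponential, quadratic and power utilities. More generally, $G$ is at most one plus the upward variation of $\ln(u'/u)$, and this is tight up to a constant. Second, tickets that also charge the winner a deterministic price give a constant approximation whenever $u'/u$ has a bounded number of monotone pieces, even if $G$ is large. This covers every utility with a monotone Arrow--Pratt coefficient. Third, the worst-case ratio over all convex utilities is $K^{1-2/M}$, up to a polynomial in $M$. Three allowed payments thus already rule out approximation by bounded menus. We also find the worst-case ratio when the utility itself is private.

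The main step is a bound on the revenue of an arbitrary mechanism. We split payments into two parts. Those that make the buyer's utility substantially negative behave like transfers, and incentive compatibility bounds them in terms of $G$. The others are small payments by winners, which change the product and raise money at the same time. A potential argument shows that, for every convex utility, they raise only a constant multiple of the revenue of one ticket.

\section{Related Work}

The closest work is~\cite{npy}, whose model we use. We know of no earlier approximation guarantee in this model for non-exponential utilities. Risk aversion has received more attention. Matthews~\cite{matthews} and Maskin and Riley~\cite{mr} study optimal auctions for concave utilities, and Fu, Hartline and Hoy~\cite{fhh} give constant approximations for capacitated utilities. Preferences outside expected utility are treated in~\cite{cgmp,gmsz}. Alaei et al.~\cite{afhh} and Feng, Hartline and Li~\cite{fhl} reduce auctions for non-linear agents to single-agent problems, and~\cite{fhl} bounds the resulting loss for risk aversion and for budgets. Our passage from one buyer to many is the standard ex ante relaxation~\cite{alaei,chms,yan}.

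Our parameter is modeled on work about selling several correlated goods. Briest et al.~\cite{bckw} and Hart and Nisan~\cite{hn} proved that simple mechanisms can lose an unbounded factor in that setting. Hart and Nisan build such instances from sequences of allocations with large ``gaps'', and Psomas, Schvartzman and Weinberg~\cite{psw} prove that every such instance contains a sequence of this kind. The height of a ladder, defined below, is an analogue of their quantity MenuGap. Lemma~\ref{lem:lower} adapts the construction of~\cite{hn}, Lemma~\ref{lem:chain} plays the role of the bucketing in~\cite{psw}, and Lemma~\ref{lem:sequence} is a lattice version of the nested shells of~\cite{hn}. Those papers assume quasilinear utility. Here there is one good, and the payment is itself part of the product.

Screening by damaged goods goes back to Deneckere and McAfee~\cite{dm}. The role that log-concavity plays for us parallels the monotone-ratio condition of Haghpanah and Hartline~\cite{hh}. The cap-counting argument in Lemma~\ref{lem:packing} is in the tradition of Dudley~\cite{dudley} and of Bronshteyn and Ivanov~\cite{bi}.

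\section{Problem Statement}

There is one item and there are $n$ buyers. We take the payment cap as the unit of money, so payments lie in a set $\cP$ with $\{0,1\}\subseteq\cP\subseteq[0,1]$. Its size $M$ may be infinite. A \emph{type} is a pair $t=(v,u)$, where $v\in[0,1)$ is a value and $u:[-1,\infty)\to\R$ is convex and strictly increasing. We scale $u$ so that $u(0)=0$ and $u(-1)=-1$.

Types are independent across buyers, and each buyer's distribution has at most $K<\infty$ types in its support. Unless stated otherwise, utilities are \emph{public}: all types of buyer $i$ share one function $u_i$. We then identify a type with its value.

A \emph{lottery} $\ell$ is a distribution over outcomes $(X,P)\in\{0,1\}\times\cP$, where $X$ indicates winning and $P$ is the payment. Its utility is $U_t(\ell)=\E_\ell[u(vX-P)]$. The \emph{null} lottery always gives $(0,0)$. We call $A_t=u(v)$ the \emph{worth} of $t$, and write $S(a)=\Pr[A_t\ge a]$.

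Convexity gives three facts. For $p\in[0,1]$ we have $u(-p)\le-p$. For $x>0$ the ratio $u(x)/x$ is nondecreasing and at least $1$. Finally $u(v-p)-u(-p)\le u(v)$, and therefore
\begin{equation}\label{eq:basic}
U_t(\ell)\le A_t\Pr\nolimits_\ell[X=1]-\E_\ell[P].
\end{equation}

\subsection{Direct Mechanisms and Bayesian Incentive Compatibility}

A direct mechanism gives each type $t$ of a buyer an interim lottery $\ell_t$, obtained by averaging over the other buyers' types. It is Bayesian incentive compatible and individually rational if, for every buyer,
\[
U_t(\ell_t)\ge U_t(\ell_s)\quad\text{and}\quad U_t(\ell_t)\ge0\qquad\text{for all types }s,t .
\]
We call such a family $(\ell_t)$ a \emph{menu}. Its \emph{sale probability} is $\E_t\Pr_{\ell_t}[X=1]$, and its \emph{revenue} is $\E_t\E_{\ell_t}[P]$. Any finite list of lotteries defines a menu, in which each type picks her favorite or declines. Ties are broken as the seller wishes. We write $\Opt$ for the supremum of the total revenue over all such mechanisms.

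\subsection{Tickets and Loser-pay Mechanisms}

A mechanism is \emph{loser-pay} if winners pay nothing and losers pay $0$ or $1$. This class contains the auction of~\cite{npy}. We write $\Los$ for its best revenue.

\begin{definition}
A \emph{priced ticket} $(x,p,\pi)$, with $x+\pi\le1$, is the lottery that gives $(1,p)$ with probability $x$, gives $(0,1)$ with probability $\pi$, and gives $(0,0)$ otherwise. A \emph{ticket} is a priced ticket with $p=0$.
\end{definition}

A \emph{sequential mechanism} visits the buyers in a fixed order until one of them wins, and offers each a fixed list of lotteries. Choosing one's favorite lottery is a dominant strategy. Let $\Tkt$ be the best revenue when each list is a single ticket, and let $\Prc$ be the best revenue when each list consists of priced tickets. Clearly $\Tkt\le\Los$. For one buyer, the randomized take-it-or-leave-it price of~\cite{npy} also earns at least $\Tkt$, since handing over the item in every outcome only makes a ticket more attractive.

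A ticket has utility $xA_t-\pi$, which is quasilinear in the worth. For a buyer with quasilinear utility, no menu earns more than the best posted price~\cite{myerson}. Hence a loser-pay mechanism collects at most
\begin{equation}\label{eq:B}
B=\max_{a>0}\,aS(a)
\end{equation}
from a given buyer. By~\eqref{eq:basic}, so does any single take-it-or-leave-it lottery.

\subsection{Ladders}

Fix $u$ and let $\bar v=u^{-1}(1)\le1$. Write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. For $v>0$ put
\[
g_v(p)=\frac{u(v-p)^+}{u(v)}\in[0,1].
\]
This is the fraction of her worth that a winner keeps after paying $p$. For a measure $y$ on $\cP$, let $\ip{g}{y}=\int g\,dy$.

\begin{definition}
A \emph{ladder} of length $N$ consists of values $0<v_1<\dots<v_N<\bar v$ with $u(v_{j+1})\ge2u(v_j)$, and measures $y_1,\dots,y_N$ on $\cP$ of mass at most $1$. With $y_0=0$, we require that all the \emph{steps}
\[
\eps_j=\min_{0\le s<j}\ip{g_{v_j}}{y_j-y_s}
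\]
be positive. The \emph{height} of the ladder is $\sum_j\eps_j$. The supremum of the heights of all ladders is $G(u,\cP)$.
\end{definition}

The measure $y_j$ describes a product: it specifies the probability of winning at each price. The step $\eps_j$ measures how much value $v_j$ prefers her own product to all earlier ones. A unit mass at price $0$ shows that $G\ge1$.

Let $u'$ be the right derivative and put $h=u'/u$. On $(0,\infty)$, the function $\ln h$ is right-continuous and is a difference of monotone functions. Let $\nu$ be the positive part of the measure $d\ln h$. The \emph{upward variation} of $u$ is $W(u)=\nu((0,\bar v))$.

\subsection{Overview of Main Theorems and Results}

Our first theorem characterizes the loss of loser-pay mechanisms for each utility.

\begin{theorem}\label{thm:main}
\textup{(a)} In every instance, $\Opt\le170\,\max_iG(u_i,\cP)\cdot\Tkt$.

\textup{(b)} For every $u$, $\cP$, $n$ and every $g<G(u,\cP)$, there is an instance with $n$ i.i.d.\ buyers of utility $u$ in which $\Los>0$ and $\Opt\ge\frac g{16}\Los$. For $n=1$, the same factor is lost by every single take-it-or-leave-it lottery.
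\end{theorem}

The next two theorems give constant approximations under conditions that can be read off the utility.

\begin{theorem}\label{thm:var}
For all $u$ and $\cP$, we have $G(u,\cP)\le1+W(u)$. There are utilities with $W(u)$ arbitrarily large and $G(u,[0,1])\ge W(u)/9$.
\end{theorem}

\begin{theorem}\label{thm:priced}
Let $\cP=[0,1]$. Suppose that for each buyer, $(0,\bar v)$ splits into at most $r$ intervals on each of which $u'/u$ is monotone. Then $\Opt\le1100\,r\cdot\Prc$.
\end{theorem}

Without such a condition the loss is polynomial, and we find its exponent.

\begin{theorem}\label{thm:worst}
If $M$ is finite, then $\Opt\le260\sqrt M\,K^{1-2/M}\cdot\Tkt$. For all finite $M\ge3$, $K\ge2$ and $n\ge1$, there is an instance with i.i.d.\ buyers in which $\Los>0$ and
\[
\Opt\ge\frac{K^{1-2/M}}{6144\,M^3}\cdot\Los .
\]
\end{theorem}

\begin{corollary}\label{cor:hard}
\textup{(a)} For $n=1$, in the instances of Theorem~\ref{thm:worst}, every menu with at most $m$ non-null lotteries loses a factor $\Omega\big(M^{-7/2}(K/m)^{1-2/M}\big)$.

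\textup{(b)} For $\cP=[0,1]$ and every $n$, there are instances with $\Opt\ge\Omega(K^{1/6})\cdot\Prc$.
\end{corollary}

Our last theorem lets the utility be part of the private type, arbitrarily correlated with the value.

\begin{theorem}\label{thm:private}
With private utilities, $\Opt\le24\cdot\Tkt$ if $M=2$, and $\Opt\le4K\cdot\Tkt$ for every $M$. For all $K\ge2$ and $n\ge1$, there is an instance with $M=3$ and i.i.d.\ buyers in which $\Los>0$ and $\Opt\ge\frac{K-1}{64}\Los$.
\end{theorem}

Section~\ref{sec:single} establishes the single-buyer bounds, and Section~\ref{sec:multi} derives the theorems from them. We have not optimized the constants.

\section{Mechanism Design for a Single Buyer}\label{sec:single}

\subsection{Sub-optimality of Loser-pay Mechanisms}

We begin with a utility for which charging the winner separates the types well.

\begin{example}\label{ex:pole}
Let $\cP=[0,1]$ and $\delta=8^{-N}$. Put $u(x)=x$ for $x\le0$ and $u(x)=\delta x/(\delta-x)$ for $0\le x\le\bar v=\delta/(1+\delta)$, and continue along the tangent. For $j\le N$, let $v_j=\delta(1-8^{-j})$, so that $u(v_j)=\delta(8^j-1)$. Let $y_j$ be a unit mass at the price $p_j=\delta8^{-j}$. Then
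\[
g_{v_j}(p_j)=\frac{8^j/2-1}{8^j-1}\ge\frac37,\qquad g_{v_j}(p_s)\le\frac{8^s-1}{8^j-1}\le\frac18\quad(1\le s<j).
\]
So the price meant for a lower type destroys most of a higher type's worth. All steps exceed $1/4$, and $G\ge N/4$.

Here $h(x)=\delta/(x(\delta-x))$ decreases up to $\delta/2$ and then increases. Thus $W(u)=\ln\frac{(1+\delta)^2}{4\delta}\le N\ln8$, and $G\ge W(u)/9$.
\end{example}

The next lemma turns steps into revenue. It allows private utilities.

\begin{lemma}\label{lem:lower}
Let $t_1,\dots,t_N$ be types whose worths $A_j\in(0,1]$ satisfy $A_{j+1}\ge2A_j$. Let $\lambda_0$ be null, and let $\lambda_1,\dots,\lambda_N$ be lotteries with
\[
U_{t_j}(\lambda_j)-U_{t_j}(\lambda_s)\ge\eps_jA_j>0\qquad(0\le s<j).
\]
For $\mu\in(0,1)$, set $\Pr[t\in\{t_j,\dots,t_N\}]=\mu A_1/A_j$, and put the remaining mass on a type of value $0$. Then $B=\mu A_1$, and some menu that the zero type declines has revenue at least $\frac B8\sum_j\eps_j$.
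\end{lemma}

\begin{proof}
The formula for $B$ is immediate. By~\eqref{eq:basic}, $\eps_j\le1$, so $\pi_j=\eps_jA_j/2\le1/2$. Let $\ell_j$ run $\lambda_j$ with probability $1/2$, give $(0,1)$ with probability $\pi_j$, and give $(0,0)$ otherwise. Then $U_t(\ell_j)=U_t(\lambda_j)/2-\pi_j$ for every $t$. In particular, the zero type declines it.

Call $j$ a \emph{record} if $\pi_j>\pi_s$ for all $1\le s<j$. Offer $\ell_j$ for the records $j$, and break ties toward larger indices. If $j$ is a record, $t_j$ weakly prefers $\ell_j$ to declining and to every earlier option, so she pays at least $\pi_j$ in expectation. Her probability is at least $B/(2A_j)$, so she contributes at least $B\eps_j/4$.

If $j$ is not a record and $i$ is the last record before it, then $\eps_j\le2^{i-j}\eps_i$. Hence the records carry at least half of $\sum_j\eps_j$. \qed
\end{proof}

Every ladder satisfies the hypothesis with its own steps. Indeed, let $\lambda_j$ win at a price drawn from $y_j$ restricted to $[0,v_j]$, and give $(0,0)$ with the remaining probability. Then $U_{v_j}(\lambda_s)\le u(v_j)\ip{g_{v_j}}{y_s}$ for $s\le j$, with equality for $s=j$.

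\subsection{An Upper Bound on the Revenue of Every Menu}

Fix a menu $(\ell_t)$ with sale probability $q$ and revenue $\Rev$. We assume $\Rev>0$, which by~\eqref{eq:basic} implies that $q>0$ and that some worth is positive. Our benchmark is
\[
R=\max_{a>0}\ a\cdot\min\Big\{q,\ \frac{S(a)}{1+a}\Big\},
\]
which satisfies $0<R\le B$. Take the maximizing $a$, and put $x=\min\{q/S(a),1/(1+a)\}$. The ticket $(x,0,ax)$ is accepted by the types of worth at least $a$. It earns $R$ and has sale probability at most $q$.

Let $T=\{t:R/q<A_t<1\}$. The following lemma, which allows private utilities, disposes of all other types.

\begin{lemma}\label{lem:trim}
The types outside $T$ contribute at most $3R$ to the revenue. Moreover, $S(A_t)\le2R/A_t$ for $t\in T$, and
\begin{equation}\label{eq:tail}
\Pr[t\in T,\ A_t>a]\le2R/a\qquad\text{for all }a>0 .
\end{equation}
\end{lemma}

\begin{proof}
If $a>R/q$, the definition of $R$ forces $S(a)\le R(1+1/a)$. This gives $S(A_t)\le2R/A_t$ on $T$. Applying that bound to the least worth in the event gives~\eqref{eq:tail}.

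Likewise, the types with $A_t>R/q$ and $A_t\ge1$ have total probability at most $2R$, and each pays at most $1$. By~\eqref{eq:basic}, the types with $A_t\le R/q$ contribute at most $q\cdot R/q$. \qed
\end{proof}

Within $T$, it is enough to examine a sparse chain of types.

\begin{lemma}\label{lem:chain}
Let $\sigma:T\to(0,\infty)$, $\varphi:T\to[0,\infty)$ and $\theta>1$. There are $t_1,\dots,t_N\in T$, possibly none, with $\sigma(t_{j+1})\ge\theta\sigma(t_j)$ and $0=\varphi_0<\varphi_1<\dots<\varphi_N$, where $\varphi_j=\varphi(t_j)$, such that
\[
\varphi(t)\le\sum_j(\varphi_j-\varphi_{j-1})\,\one\{\sigma(t)>\sigma(t_j)/\theta\}\qquad\text{for all }t\in T .
\]
\end{lemma}

\begin{proof}
We choose the types from the top down. From the current set, initially $T$, choose a maximizer $t^*$ of $\varphi$ with least $\sigma$. Then keep only the types with $\sigma(t)\le\sigma(t^*)/\theta$. Stop when $\varphi$ vanishes on the current set. The tie-breaking rule makes the successive maxima strictly decrease.

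Given $t$, let $j$ be the largest index whose indicator equals $1$. If there is none, then $\varphi(t)=0$. Otherwise $t$ belonged to the set from which $t_j$ was chosen. So $\varphi(t)\le\varphi_j$, and $\varphi_j$ is the value of the right-hand side. \qed
\end{proof}

Now let the utility be public, and define
\[
c(v)=\E_{\ell_v}\big[u(vX-P)^-\big],\qquad b(v)=\E_{\ell_v}\big[XP\,\one\{P\le2v\}\big].
\]
A loser's payment is at most $u(-P)^-$. A winner's payment $P>2v$ is at most $2(P-v)\le2u(v-P)^-$. Therefore
\begin{equation}\label{eq:split}
\E_{\ell_v}[P]\le2c(v)+b(v).
\end{equation}
The second term is small for every convex utility.

\begin{lemma}\label{lem:winner}
$\E[b(v)\one\{v\in T\}]\le96R$.
\end{lemma}

The proof is in Appendix~\ref{app:winner}. Its idea is that where $u$ is nearly linear, a small payment by a winner raises the normalized utility of all much higher types, and that quantity cannot exceed $1$. Where $u$ is far from linear, $u(v)/v$ grows, and payments of size $2v$ become negligible relative to worths.

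\begin{proposition}\label{prop:core}
There is a possibly empty ladder with values in $T$ such that
\[
\Rev\le99R+2\sum_j\eps_jR_j\le\Big(99+8\sum_j\eps_j\Big)R,
\]
where $R_j=u(v_j)\Pr[v\in T,\ u(v)>u(v_j)/2]\le4R$. Its measures are $y_j(\cdot)=\Pr_{\ell_{v_j}}[X=1,\ P\in\cdot\,]$, and the lotteries $\ell_{v_j}$ are distinct and non-null.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $\sigma=u$, $\varphi=c$ and $\theta=2$. Write $c_j=c(v_j)$, and let index $0$ stand for the null lottery. For a fixed lottery, $\E[u(vX-P)^-]$ is nonincreasing in $v$. Since $c_j$ is positive and strictly increasing, the lotteries $\ell_{v_j}$ are distinct and non-null. For the same reason, the incentive and participation constraints give, for $0\le s<j$,
\[
u(v_j)\ip{g_{v_j}}{y_j}-c_j=U_{v_j}(\ell_{v_j})\ge U_{v_j}(\ell_{v_s})\ge u(v_j)\ip{g_{v_j}}{y_s}-c_s .
\]
Hence $\eps_j\ge(c_j-c_{j-1})/u(v_j)>0$, and we have a ladder. Taking expectations in Lemma~\ref{lem:chain} gives $\E[c(v)\one\{v\in T\}]\le\sum_j\eps_jR_j$, and~\eqref{eq:tail} gives $R_j\le4R$. Now combine~\eqref{eq:split} with Lemmas~\ref{lem:trim} and~\ref{lem:winner}. \qed
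\end{proof}

\subsection{Utilities for Which One Ticket Suffices}

If $g_v(p)$ increases with $v$, the steps of a ladder telescope. The next lemma, proved in Appendix~\ref{app:var}, bounds the error when it does not.

\begin{lemma}\label{lem:var}
Let $0\le\alpha\le\alpha'<\bar v$. In any ladder,
\[
\sum_{j:\ \alpha\le v_j\le\alpha'}\eps_j\le1+\one\{\alpha>0\}+\nu((\alpha,\alpha']).
\]
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:var}]
Apply Lemma~\ref{lem:var} with $\alpha=0$ and $\alpha'=v_N$. The second claim is Example~\ref{ex:pole}. \qed
\end{proof}

In particular, $G=1$ whenever $\ln u$ is concave on $(0,\bar v)$. As another example, suppose that on gains $u$ is a polynomial of degree $d$ with nonnegative coefficients. Then $xh(x)$ is nondecreasing and lies in $[1,d]$, so $G\le1+\ln d$.

The Arrow--Pratt coefficient $\rho=u''/u'$ gives a convenient test. Suppose $u$ is three times differentiable on $[0,\bar v)$, and put $\psi=u'-\rho u$. Then
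\[
h'=-h\psi/u,\qquad \psi'=-\rho'u,\qquad\psi(0)>0 .
\]
If $\rho$ is nonincreasing, $\psi$ stays positive, so $h$ decreases and $G=1$. This includes the exponential utility and the power utilities $(w+x)^\gamma-w^\gamma$, among them the quadratic example of~\cite{npy}. If $\rho$ is nondecreasing, $\psi$ changes sign at most once, so Theorem~\ref{thm:priced} applies with $r=2$. Example~\ref{ex:pole} is of this second kind.

\subsection{Priced Tickets beyond Log-concavity}

Where $h$ increases, we imitate Example~\ref{ex:pole}. Each option charges the winner a price that halves the worth of the lowest type it is designed for. After $h$ has doubled a few times, that price is too damaging for higher types. They prefer a ticket with a lower winning price and a larger chance of paying the cap.

\begin{proposition}\label{prop:priced}
Under the hypotheses of Theorem~\ref{thm:priced}, some list of priced tickets has sale probability at most $q$ and revenue at least $\Rev/(681r)$.
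\end{proposition}

The proof is in Appendix~\ref{app:priced}.

\subsection{General Convex Utilities and Private Risk Attitudes}

With $M$ payments, a ladder is a sequence of points in $\R^{M-1}$, each separated from the convex hull of its predecessors. A volume argument bounds its height. Conversely, a convex utility has enough local freedom to realize a sequence that meets this bound.

\begin{proposition}\label{prop:worst}
If $M$ is finite, every ladder of length $N$ has height at most $8\sqrt M\,N^{1-2/M}$. For all $M\ge3$ and $N\ge1$, some $u$ and some $\cP$ of size $M$ admit a ladder of length $N$ and height at least $N^{1-2/M}/(192M^3)$.
\end{proposition}

With private utilities, the disutility of a loser's payment also depends on her type, unless that payment is $0$ or $1$. This gives the seller a stronger screening tool.

\begin{proposition}\label{prop:private}
With private utilities, $\Rev\le2KR$, and $\Rev\le15R$ if $M=2$. For every $N$, some set of three payments admits types and lotteries as in Lemma~\ref{lem:lower} with all $\eps_j=1/4$.
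\end{proposition}

These propositions are proved in Appendices~\ref{app:worst} and~\ref{app:private}.

\section{Mechanism Design with Multiple Buyers}\label{sec:multi}

\subsection{From One Buyer to Many}

We include the short proof of the following known fact~\cite{chms,yan}.

\begin{lemma}\label{lem:seq}
Suppose a list of lotteries offered to buyer $i$ alone has revenue $r_i$ and sale probability $s_i$, with $\sum_is_i\le1$. Then some sequential mechanism using these lists earns at least $(1-1/e)\sum_ir_i$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, we may discard the buyers with $s_i=0$. Order the others so that $a_i=r_i/s_i$ is nonincreasing, and put $a_{n+1}=0$ and $Q_i=s_1+\dots+s_i$. The revenue is
\[
\sum_i(a_i-a_{i+1})\Big(1-\prod_{j\le i}(1-s_j)\Big)\ge\sum_i(a_i-a_{i+1})(1-e^{-Q_i})\ge\Big(1-\frac1e\Big)\sum_i(a_i-a_{i+1})Q_i .
\]
The last sum equals $\sum_ir_i$. \qed
\end{proof}

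\subsection{Proofs of the Main Theorems}

\begin{proof}[of the upper bounds in Theorems~\ref{thm:main}, \ref{thm:priced}, \ref{thm:worst} and~\ref{thm:private}]
Any mechanism induces one menu per buyer, with sale probabilities $q_i$ satisfying $\sum_iq_i\le1$. By Section~\ref{sec:single}, each menu can be replaced by one ticket, or in Theorem~\ref{thm:priced} by a list of priced tickets, without raising its sale probability. The factor lost is at most
\begin{itemize}
\item $99+8G\le107G$ in Theorem~\ref{thm:main}, by Proposition~\ref{prop:core};
\item $681r$ in Theorem~\ref{thm:priced}, by Proposition~\ref{prop:priced};
\item $163\sqrt M\,K^{1-2/M}$ in Theorem~\ref{thm:worst}, by Propositions~\ref{prop:core} and~\ref{prop:worst}, since the ladder has length at most $K$;
\item $15$ and $2K$ in the two cases of Theorem~\ref{thm:private}, by Proposition~\ref{prop:private}.
\end{itemize}
Lemma~\ref{lem:seq} costs a further factor $e/(e-1)<1.582$. \qed
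\end{proof}

\begin{proof}[of the lower bounds in Theorems~\ref{thm:main}, \ref{thm:worst} and~\ref{thm:private}]
Give every buyer the distribution of Lemma~\ref{lem:lower} with $\mu=1/(2n)$, and offer its menu sequentially. The zero type declines, so each buyer is reached with probability at least $1/2$. Together with~\eqref{eq:B}, this gives
\begin{equation}\label{eq:lower}
\Opt\ge\frac{nB}{16}\sum_j\eps_j,\qquad 0<\Los\le nB .
\end{equation}
For $n=1$, a single lottery also earns at most $B$. For Theorem~\ref{thm:main}, use a ladder of height greater than $g$. For Theorems~\ref{thm:worst} and~\ref{thm:private}, use Propositions~\ref{prop:worst} and~\ref{prop:private} with $N=K-1\ge K/2$. \qed
\end{proof}

Corollary~\ref{cor:hard} is proved in Appendix~\ref{app:cor}.

\section{Conclusion}

Loser-pay mechanisms are approximately optimal for a convex utility exactly when that utility admits no high ladder. Log-concavity is enough for this, and a posted price for the winner restores a constant approximation whenever the Arrow--Pratt coefficient is monotone. For arbitrary convex utilities, however, one item and a one-dimensional type already produce the unbounded gaps known from selling several correlated goods. Our guarantees are approximate, and the best constants remain open, as does the polynomial dependence on $M$ in Theorem~\ref{thm:worst}.

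\appendix

\section{Missing Proofs from Mechanism Design for a Single Buyer}

\subsection{Small Payments by Winners}\label{app:winner}

\begin{proof}[of Lemma~\ref{lem:winner}]
Write $\kappa(x)=u(x)/x$. Apply Lemma~\ref{lem:chain} with $\sigma(v)=v$, $\varphi=b$ and $\theta=4$. If the chain is empty, there is nothing to prove. Otherwise we obtain values with $v_{j+1}\ge4v_j$. Put
\[
b_j=b(v_j),\qquad \kappa_j=\kappa(v_j),\qquad\kappa_0=1,\qquad w_j=1/\kappa(v_j/4).
\]
The weights $w_j$ are nonincreasing and satisfy $w_j\le1/\kappa_{j-1}\le1$. By~\eqref{eq:tail},
\begin{equation}\label{eq:bsum}
\E[b(v)\one\{v\in T\}]\le\sum_jb_j\,\frac{2R}{u(v_j/4)}=32R\sum_jw_j\frac{b_j}{4v_j}.
\end{equation}
It remains to show that the last sum is at most $3$.

Fix $j<N$, and write $v=v_j$, $v'=v_{j+1}$ and $\Delta=1-\kappa_j/\kappa_{j+1}\ge0$. We claim that every outcome satisfies
\begin{equation}\label{eq:pointwise}
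\frac{u(v'X-P)}{u(v')}-\frac{u(vX-P)}{u(v)}\ge\frac{XP\,\one\{P\le2v\}}{4v}-\Delta .
\end{equation}
If $X=0$ or $P>2v$, then $u(vX-P)\le0$. The left side is then nonnegative, because $u(v'X-P)\ge u(vX-P)$ and $u(v')\ge u(v)$. Otherwise $X=1$ and $v'-P\ge v$, so
\[
\frac{u(v'-P)}{u(v')}=\Big(1-\frac P{v'}\Big)\frac{\kappa(v'-P)}{\kappa(v')}\ge\Big(1-\frac P{4v}\Big)(1-\Delta)\ge1-\frac P{4v}-\Delta .
\]
By convexity, $u(v-P)/u(v)\le(1-P/v)^+\le1-P/(2v)$. Subtracting proves~\eqref{eq:pointwise}.

Let $\Phi_j=U_{v_j}(\ell_{v_j})/u(v_j)\in[0,1]$. Average~\eqref{eq:pointwise} over $\ell_{v_j}$, and use that $v_{j+1}$ prefers her own lottery. This gives
\[
\frac{b_j}{4v_j}\le\Phi_{j+1}-\Phi_j+1-\frac{\kappa_j}{\kappa_{j+1}}\qquad(j<N).
\]
We multiply by $w_j$ and sum. Summation by parts gives $\sum_{j<N}w_j(\Phi_{j+1}-\Phi_j)\le w_1\le1$. Next,
\[
\sum_{j<N}w_j\Big(1-\frac{\kappa_j}{\kappa_{j+1}}\Big)\le\sum_{j<N}\Big(\frac1{\kappa_{j-1}}-\frac1{\kappa_{j+1}}\Big)\le2-\frac1{\kappa_{N-1}} .
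\]
Finally, $b_N\le2v_N$, so the term $j=N$ is at most $1/(2\kappa_{N-1})$. The sum in~\eqref{eq:bsum} is therefore at most $3$. \qed
\end{proof}

\subsection{The Variation Bound}\label{app:var}

\begin{proof}[of Lemma~\ref{lem:var}]
The indices in the sum are consecutive. Put $\Psi_j=\ip{g_{v_j}}{y_j}\in[0,1]$. For the first of them, comparison with $y_0$ gives $\eps_j\le\Psi_j$. For the others, comparison with $y_{j-1}$ gives
\[
\eps_j\le\Psi_j-\Psi_{j-1}+\sup_p\big(g_{v_{j-1}}(p)-g_{v_j}(p)\big)^+ .
\]
The terms in $\Psi$ add up to at most $1$. It remains to bound the sum of the suprema.

Fix $p$. The function $v\mapsto g_v(p)$ is locally Lipschitz on $(0,\infty)$ and vanishes for $v\le p$. For almost every $v>p$,
\[
-\partial_vg_v(p)=g_v(p)\big(h(v)-h(v-p)\big).
\]
Suppose first that $v-p\ge\alpha$. Since $1-e^{-s}\le s$, we have $h(v)-h(v-p)\le h(v)\,\nu((v-p,v])$. Also $g_v(p)\le u(x)/u(v)$ for every $x\in(v-p,v]$. If instead $0<v-p<\alpha$, then $g_v(p)\le u(\alpha)/u(v)$ and $h(v-p)>0$. In both cases, for almost every $v>\alpha$,
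\[
-\partial_vg_v(p)\le D(v):=\frac{u'(v)}{u(v)^2}\Big(u(\alpha)+\int_{(\alpha,v]}u\,d\nu\Big).
\]
The function $D$ is nonnegative and does not depend on $p$. So the suprema add up to at most $\int_\alpha^{\alpha'}D(v)\,dv$. Since $\int_x^{\alpha'}u'/u^2\le1/u(x)$ for $0<x\le\alpha'$, Tonelli's theorem bounds this integral by $\one\{\alpha>0\}+\nu((\alpha,\alpha'])$. \qed
\end{proof}

\subsection{Priced Tickets}\label{app:priced}

\begin{proof}[of Proposition~\ref{prop:priced}]
Take the ladder of Proposition~\ref{prop:core}. For each of the $r$ intervals $I$, we construct at most one list of priced tickets with sale probability at most $q$. Let $R'$ be the largest revenue among these lists and the ticket that earns $R$. We show that
\begin{equation}\label{eq:interval}
\sum_{j:\ v_j\in I}\eps_jR_j\le291R' .
\end{equation}
Proposition~\ref{prop:core} then gives $\Rev\le(99+582r)R'\le681rR'$.

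If $h$ is nonincreasing on $I$, Lemma~\ref{lem:var} bounds the sum of the steps in $I$ by $2$. The left side of~\eqref{eq:interval} is then at most $8R$. So assume that $h$ is nondecreasing on $I$.

\emph{Selecting the types.} Group the ladder values in $I$ according to $\lfloor\log_2h(v_j)\rfloor$. By Lemma~\ref{lem:var}, the steps in one group add up to at most $2+\ln2<3$. From each group keep one value with largest $R_j$. Relabel the kept values $v_1<\dots<v_L$, and put $A_j=u(v_j)$. The left side of~\eqref{eq:interval} is at most $3\sum_{j\le L}R_j$, and
\[
A_{j+1}\ge2A_j,\qquad h(v_{j+2})>2h(v_j).
\]
The first three indices contribute at most $12R$ to $\sum_jR_j$. Among the indices $j\ge4$, choose a residue class $J$ modulo $5$ that carries at least a fifth of the rest.

\emph{The list.} For $j\in J$, define $\theta_j$ and $p_j$ by
\[
u(\theta_j)=A_j/2,\qquad u(\theta_j-p_j)=A_j/4,
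\]
and offer the priced ticket $(1/2,\,p_j,\,A_j/16)$. Since $A_j\ge8A_1$, every type of worth less than $A_1$ declines. By Lemma~\ref{lem:trim}, the sale probability is at most $S(A_1)/2\le R/A_1<q$.

\emph{Who buys what.} Let $s<j$ lie in $J$. The integral of $h$ over $[\theta_s-p_s,\theta_s]$ is $\ln2$, and this interval is contained in $[v_{s-2},v_s]\subseteq I$. So $p_s\ge(\ln2)/h(v_s)$. The integral of $h$ over $[u^{-1}(A_j/8),\theta_j]\subseteq[v_{j-3},v_j]$ is $2\ln2$. Since $j-3\ge s+2$,
\[
\theta_j-u^{-1}(A_j/8)\le\frac{2\ln2}{h(v_{j-3})}<\frac{\ln2}{h(v_s)}\le p_s .
\]
Thus $u(\theta_j-p_s)<A_j/8$, and in particular $p_s>p_j$.

A buyer with value $\theta_j$ therefore has utility $A_j/16$ for option $j$, and less than that for option $s$. By convexity, $u(v-p_j)-u(v-p_s)$ is nondecreasing in $v$. Hence every value $v\ge\theta_j$ buys an option of index at least $j$.

\emph{Revenue.} Consecutive indices of $J$ have worths differing by a factor of at least $32$. Counting only the losers' payments, the list earns at least
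\[
\sum_{j\in J}\frac{31}{32}\cdot\frac{A_j}{16}\,S(A_j/2)\ge\frac1{17}\sum_{j\in J}R_j .
\]
So $\sum_{j\le L}R_j\le12R+85R'\le97R'$, which proves~\eqref{eq:interval}. \qed
\end{proof}

\section{Sub-optimality for General Utility Functions}

\subsection{Proof of Proposition~\ref{prop:worst}}\label{app:worst}

Norms are Euclidean unless indicated otherwise.

\begin{lemma}\label{lem:packing}
Let $y_0=0$, and let $y_1,\dots,y_N$ and $d_1,\dots,d_N$ lie in the unit ball of $\R^k$. If all the numbers $\eps_j=\min_{0\le s<j}\ip{d_j}{y_j-y_s}$ are positive, then $\sum_j\eps_j\le8N^{1-2/(k+1)}$.
\end{lemma}

\begin{proof}
Scaling $d_j$ to unit length only increases $\eps_j$, and afterwards $\eps_j\le\|y_j\|\le1$. Consider the caps
\[
C_j=\{y_j+z:\ \|z\|\le1,\ \ip{d_j}{z}>1-\eps_j\}.
\]
If $x\in C_j$ and $s<j$, then $\ip{d_j}{x-y_s}>1$, so $x\notin C_s$. The caps are thus disjoint, and they lie in the ball of radius $2$.

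Let $\omega_k$ be the volume of the unit ball in $\R^k$. Up to its boundary, $C_j$ contains a cone of height $\eps_j$ and base radius $\sqrt{\eps_j}$, whose volume is $\omega_{k-1}\eps_j^{(k+1)/2}/k$. Since $\omega_k\le2\omega_{k-1}$, we obtain $\sum_j\eps_j^{(k+1)/2}\le k2^{k+1}$. H\"older's inequality gives
\[
\sum_j\eps_j\le4k^{2/(k+1)}N^{1-2/(k+1)},
\]
and $k^{2/(k+1)}\le2$ for every $k\ge1$. \qed
\end{proof}

Ladder values are less than $1$, so $g_{v_j}(1)=0$ and the mass at the cap is irrelevant. We may therefore view $y_j$ and $g_{v_j}$ as vectors in $\R^{M-1}$, with norms at most $1$ and $\sqrt M$ respectively. Lemma~\ref{lem:packing} with $k=M-1$ proves the upper bound.

For the lower bound we need a long sequence whose directions are nearly parallel, because only small perturbations preserve convexity. We index coordinates by $0,\dots,k-1$.

\begin{lemma}\label{lem:sequence}
Let $k\ge2$, $N\ge1$ and $\eps=N^{-2/(k+1)}/(192k^3)$. There are vectors $w_1,\dots,w_N\in\R^k_{\ge0}$ with $\|w_j\|_1\le1/3$, and vectors $d_1,\dots,d_N\in\{1\}\times[1,1+\frac1{3k^2}]^{k-1}$, such that $\ip{d_j}{w_j-w_s}\ge\eps$ for $0\le s<j$, where $w_0=0$.
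\end{lemma}

\begin{proof}
Put $L=\lceil N^{1/(k+1)}\rceil$ and $\gamma=1/(48k^3)$, so that $\gamma/L^2\ge\eps$. List the $L^{k+1}$ pairs
\[
(l,z)\in\{1,\dots,L^2\}\times\{0,\dots,L-1\}^{k-1}
\]
in nondecreasing order of $l$, and let $(l_j,z_j)$ be the $j$th pair. For $1\le i\le k-1$, set
\[
w_{j,i}=\frac{z_{j,i}}{8kL},\qquad d_{j,i}=1+\frac{16k\gamma z_{j,i}}{L}.
\]
Set $d_{j,0}=1$, and choose $w_{j,0}$ so that the coordinates of $w_j$ add up to
\[
\sigma_j=\frac14+\frac{\gamma}{L^2}\big(l_j-\|z_j\|^2\big).
\]
We have $\sigma_j\in[\frac14-k\gamma,\frac14+\gamma]\subseteq[\frac18,\frac13]$, while the other coordinates add up to less than $1/8$. So $w_{j,0}\ge0$.

For $s\ge1$ we have $\ip{d_j}{w_s}=\sigma_s+2\gamma\ip{z_j}{z_s}/L^2$. Hence, for $1\le s<j$,
\[
\ip{d_j}{w_j-w_s}=\frac\gamma{L^2}\big(l_j-l_s+\|z_j-z_s\|^2\big)\ge\frac\gamma{L^2}\ge\eps .
\]
Finally, $\ip{d_j}{w_j}\ge\sigma_j\ge\eps$. \qed
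\end{proof}

We now realize these directions with one convex function. Put
\[
k=M-1,\qquad\beta=1+1/k,\qquad\eta=e^{-N}/k,\qquad\cP=\{0,\eta,\dots,(k-1)\eta,1\}.
\]
Each $r\in\{1,\dots,kN\}$ can be written uniquely as $r=jk-i$ with $1\le j\le N$ and $0\le i<k$. Set $\xi_r=d_{j,i}$ and $\xi_0=1$. On the grid $x_r=(k+r)\eta$, $0\le r\le kN$, define
\[
u(x_r)=k\eta\,\beta^r\xi_r .
\]
Put $u(x)=x$ for $x\le x_0$, interpolate linearly between grid points, and continue with the last slope.

The slope on $[x_0,x_1]$ is $k(\beta\xi_1-1)\ge1$. Since $\beta\le3/2$, for $1\le r<kN$ we have
\[
\beta^2\xi_{r+1}-2\beta\xi_r+\xi_{r-1}\ge(\beta-1)^2-\frac{2\beta}{3k^2}\ge0 .
\]
So $u$ is convex and strictly increasing.

Let $v_j=x_{jk}$. Then $u(v_j)=e^{-N}\beta^{jk}$. Since $2\le\beta^k<e$, these worths at least double and remain below $1$. For $0\le i<k$ we have $g_{v_j}(i\eta)=\beta^{-i}d_{j,i}$. Give $y_j$ mass $\beta^iw_{j,i}$ at the price $i\eta$. Its total mass is at most $e/3<1$, and $\ip{g_{v_j}}{y_s}=\ip{d_j}{w_s}$. We thus have a ladder of height at least $N\eps\ge N^{1-2/M}/(192M^3)$. \qed

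\subsection{Proof of Corollary~\ref{cor:hard}}\label{app:cor}

(a) For a menu with at most $m$ non-null lotteries, the ladder of Proposition~\ref{prop:core} has length at most $m$. By Proposition~\ref{prop:worst} and $R\le B$, the revenue is at most $163\sqrt M\,m^{1-2/M}B$. Compare this with~\eqref{eq:lower}.

(b) Take the instance above with $M=4$, so that $k=3$ and $\beta=4/3$, and then enlarge the payment set to $[0,1]$. By~\eqref{eq:lower}, we still have $\Opt=\Omega(N^{1/2})\,nB$.

For every ladder value $v_j$ and every integer $i\ge0$, we have $g_{v_j}(i\eta)\le2\beta^{-i}$. For $i\le jk$ this follows from $\xi_r\le2$. For $i=jk+l$ with $l>0$, it follows from $(1-l/k)^+\le\beta^{-l}$. Moreover, $g_{v_j}$ is linear between consecutive multiples of $\eta$.

Now consider a sequential mechanism with priced tickets, and apply Proposition~\ref{prop:core} to one buyer's interim menu. Each measure of the resulting ladder is concentrated on one price. Group the indices according to the interval $[i\eta,(i+1)\eta)$ containing that price. Within group $i$, each measure can be replaced by a mixture of the two endpoints without changing any inner product. The group then forms a sequence in $\R^2$ whose directions have norm at most $3\beta^{-i}$.

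Passing to a subsequence can only increase the steps. So by Lemma~\ref{lem:packing}, the height of the ladder is at most $\sum_{i\ge0}24\beta^{-i}N^{1/3}=96N^{1/3}$. Hence $\Prc=O(N^{1/3})\,nB$, and the ratio is $\Omega(N^{1/6})$, where $N=K-1$. \qed

\subsection{Proof of Proposition~\ref{prop:private}}\label{app:private}

\emph{The general bound.} Let type $t$ have probability $f_t$ and win with probability $x_t$. Then $f_t\le S(A_t)$ and $f_tx_t\le q$. By~\eqref{eq:basic} and the cap, she contributes at most
\[
f_t\min\{1,x_tA_t\}\le2A_t\min\Big\{\frac{S(A_t)}{1+A_t},\ q\Big\}\le2R .
\]
Summing over the types gives $\Rev\le2KR$.

\emph{Two payments.} For a lottery, put
\[
a=\Pr[X=1,P=0],\qquad a'=\Pr[X=1,P=1],\qquad\pi=\Pr[P=1]\ge a'.
\]
Its utility is $aA_t+a'A'_t-\pi$, where $A'_t=u(v-1)-u(-1)\in[0,A_t]$. Apply Lemma~\ref{lem:chain} with $\sigma(t)=A_t$ and $\theta=2$, and with $\varphi(t)$ the expected payment of $t$. Comparing the lottery of $t_j$ with that of $t_{j-1}$, or with the null lottery if $j=1$, gives
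\[
\frac{\pi_j-\pi_{j-1}}{A_j}\le a_j-a_{j-1}+\pi_j .
\]
By~\eqref{eq:basic}, $\pi_j\le A_j$. The worths at least double and are below $1$, so $\sum_j\pi_j\le2$. The right sides therefore add up to at most $3$. By~\eqref{eq:tail}, the types in $T$ contribute at most $4R\cdot3$, and Lemma~\ref{lem:trim} gives $\Rev\le15R$.

\emph{Three payments.} Put $\eta=4^{-N}$ and $\cP=\{0,\eta,1\}$. For $1\le j\le N$, let
\[
A_j=2^j\eta,\qquad \tau_j=4^{j-1}\eta\in[\eta,\tfrac14],\qquad v_j=2^{2-j}\eta .
\]
Let $u_j$ be piecewise linear with its only breakpoint at $-\eta$, and with $u_j(-1)=-1$, $u_j(-\eta)=-\tau_j$ and $u_j(0)=0$. It is strictly increasing because $\tau_j<1$, and convex because $\tau_j\ge\eta$. The type $t_j=(v_j,u_j)$ has worth $v_j\tau_j/\eta=A_j\le1$.

Let $\lambda_s$ give $(1,0)$ with probability $1/2$, give $(0,\eta)$ with probability $2^{-s}$, and give $(0,0)$ otherwise. Then
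\[
U_{t_j}(\lambda_s)=A_j\big(\tfrac12-2^{j-s-2}\big).
\]
This equals $A_j/4$ for $s=j$, and it is at most $0$ for $1\le s<j$. So the hypothesis of Lemma~\ref{lem:lower} holds with all $\eps_j=1/4$. \qed

\end{document}
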